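\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bI}{\mathbf I}
\newcommand{\chS}{\check S}
\newcommand{\chB}{\check B}
\newcommand{\chG}{\check G}
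\newcommand{\chY}{\check Y}
\newcommand{\chx}{\check x}
\newcommand{\QCar}{\QQ\text{-}\mathrm{Car}}
\newcommand{\XQ}{\cX_{\QCar}}
\newcommand{\XGQ}{\cX_{\Gamma,\QCar}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the nonsimplicial toric Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the ideal-variety correspondence of Berkesch, Erman, and Favero for nonsimplicial toric varieties directly from Hilbert's Nullstellensatz, without geometric quotients or stacks. We also give short proofs of their theorems on the $\QQ$-Cartier stack and on stacky GKZ theory, the latter with a correction on the boundary of the effective cone.
\end{abstract}

\maketitle
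\refstepcounter{section}

\noindent
Let $X$ be a complex toric variety with Cox ring $S$ and irrelevant ideal $B$. When $X$ is simplicial, its closed subsets correspond to the radical homogeneous ideals of $S$ contained in $B$ \cite[Proposition 2.4]{Cox}. In general they do not, because a homogeneous polynomial can vanish on just a part of a fiber of Cox's map $q\colon \Spec(S)-V(B)\to X$.

\begin{example}
For the affine cone over $\PP^1\times\PP^1$, as in \cite[Example 1.2]{BEF}, we have $S=\CC[a,b,c,d]$ with degrees $1,-1,-1,1$. The fiber of $q$ over the vertex is $V(a,d)\cup V(b,c)$, and $a$ vanishes on only part of it. The only $\QQ$-Cartier class is $0$, and a polynomial of degree $0$ vanishes on all of the fiber or on none of it.
\end{example}

Berkesch, Erman, and Favero recover the correspondence by discarding degrees.

\begin{defn}[\cite{BEF}]
Let $\QCar(X)\subseteq\Cl(X)$ be the group of $\QQ$-Cartier classes, and set
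\[
\chS=\bigoplus_{d\in\QCar(X)}S_d,\qquad \chB=B\cap\chS,\qquad \chG=\Hom(\QCar(X),\CC^*).
\]
The \textsf{$\QQ$-Cartier stack} is $\XQ=[\chY/\chG]$, where $\chY=\Spec(\chS)-V(\chB)$.
\end{defn}

Their main theorem concerns semiprojective toric varieties, that is, the toric varieties of full dimensional lattice polyhedra. As in \cite{Cox}, subvarieties may be reducible or empty.

\begin{thmA}[Toric Ideal-Variety Correspondence, \cite{BEF}]
For every semiprojective toric variety $X$, the map $I\mapsto V_X(I)$ is a bijection from the radical homogeneous ideals of $\chS$ contained in $\chB$ to the closed subvarieties of $X$.
\end{thmA}

Both proofs in \cite{BEF} first show that the fibers of $\chY\to X$ are $\chG$-orbits. One applies lying over to an orbit map, and the other uses the theory of toric stacks. This statement about orbits also follows from earlier work of A'Campo-Neuen--Hausen--Schr\"oer \cite[Proposition 3.5]{AHS} or Brenner--Schr\"oer \cite[Lemma 2.1]{BS}, who factor the quotient into a finite quotient and a torsor and apply geometric invariant theory. A further route starts from Kajiwara's ring of Cartier degrees \cite{Kaj}. Perling identifies $X$ with a space of homogeneous primes of that ring \cite[Theorem 3.18]{Per}, and one can then compare its radical ideals with those of $\chS$.

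The point of this paper is that Theorem A needs no description of the orbits or primes of $\chS$. We stay on the affine space $\Spec(S)$. The fibers of $q$ need not be orbits, but the zero set of a polynomial of $\QQ$-Cartier degree is always a union of fibers, and this is enough for Hilbert's Nullstellensatz to apply. The reason is that a power of such a polynomial is locally a unit times a function on $X$. For Cartier degrees, this factorization appears in \cite[Lemma 3.16]{Per} and goes back to \cite[Lemma 3.4]{Cox}.

The same units give short proofs of the two companion theorems of \cite{BEF}. Neither is used for Theorem A.

\begin{thmB}[\cite{BEF}]
Let $X$ be a semiprojective toric variety.
\begin{enumerate}
\item $\XQ$ is a toric DM stack, and $\XQ\to X$ is a coarse moduli map.
\item The $\QQ$-Cartier divisors of $X$ become Cartier on $\XQ$, and $\XQ\to X$ is universal with this property (see Proposition~\ref{prop:universal}).
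\item $\XQ$ is smooth exactly when $X$ is simplicial.
\end{enumerate}
\end{thmB}

Each cone $\Gamma$ of the GKZ fan of $X$ determines a toric variety $X_\Gamma$, whose $\QQ$-Cartier stack we denote by $\XGQ$. We call a map of stacks \textsf{finite} if it is proper and quasi-finite.

\begin{thmC}[\cite{BEF}]
The functor $\Gamma\mapsto X_\Gamma$ on the GKZ fan of a semiprojective toric variety lifts to a functor $\Gamma\mapsto\cX_\Gamma$ to toric DM stacks, with coarse moduli maps $\cX_\Gamma\to X_\Gamma$ that are natural in $\Gamma$. The map $\XGQ\to X_\Gamma$ factors into finite maps $\XGQ\to\cX_\Gamma\to X_\Gamma$, and $\cX_\Gamma=\XGQ$ whenever $\Gamma$ meets the interior of the moving cone.
\end{thmC}

The last hypothesis is our reading of ``within the moving cone'' in \cite{BEF}. On the boundary of that cone, equality can be incompatible with functoriality \cite[Example 7.1]{BEF}. Our $\cX_\Gamma$ is the stack constructed in \cite{BEF} unless $\Gamma$ lies on the boundary of the effective cone. For such cones their stack need not admit the stated factorization (Example~\ref{ex:boundary}), and we replace it by $X_\Gamma$. The other assertions are proved for their stacks as well.

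\subsection*{Outline}
Section~\ref{sec:A} contains the whole proof of Theorem A. Theorem B is proved in Section~\ref{sec:B}, and Theorem C in Section~\ref{sec:C}.

\section{Direct proof of toric Nullstellensatz}\label{sec:A}

We first recall Cox's construction. Let $\Sigma$ be the fan of $X$, with character lattice $M$ and primitive ray generators $u_\rho$. The letter $\sigma$ always denotes a maximal cone. The ring $S=\CC[x_\rho\mid\rho\in\Sigma(1)]$ is graded by $\Cl(X)=\ZZ^{\Sigma(1)}/M$, and its graded pieces are the eigenspaces of $G=\Hom(\Cl(X),\CC^*)$. The ideal $B$ is generated by the squarefree monomials $x_{\sigma^c}=\prod_{\rho\notin\sigma(1)}x_\rho$, so it is radical.

Put $S_\sigma=S[x_{\sigma^c}^{-1}]$. Then $(S_\sigma)_0$ is the coordinate ring of the chart $U_\sigma\subseteq X$, and the inclusions $(S_\sigma)_0\subseteq S_\sigma$ glue to the $G$-invariant map $q$ \cite[Lemmas 2.2 and 2.3]{Cox}. For a homogeneous ideal $I\subseteq\chS$, the closed set $V_X(I)\subseteq X$ is cut out on $U_\sigma$ by $(IS_\sigma)_0$. In this section, $V(I)$ denotes the zero set of $I$ in $\CC^{\Sigma(1)}$.

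An invariant divisor is Cartier exactly when it is the divisor of a character on each $U_\sigma$ \cite[Theorem 4.2.8]{CLS}. Subtracting that principal divisor, we get:
\begin{equation}\label{eq:cartier}
d\text{ is Cartier}\iff\text{each $S_\sigma$ contains an invertible monomial of degree $d$.}
\end{equation}
Also, if $R$ is a graded ring and $R'$ is the sum of the pieces with degree in a subgroup, then the projection $R\to R'$ is $R'$-linear, so
\begin{equation}\label{eq:summand}
JR\cap R'=J\quad\text{for every ideal }J\subseteq R'.
\end{equation}
Applied to the maximal ideals of $(S_\sigma)_0\subseteq S_\sigma$, this shows that $q$ is surjective.

Semiprojectivity enters only through the next lemma; compare \cite[Lemma 2.1]{BEF}.

\begin{lemma}\label{lem:vertex}
For each $\sigma$, some monomial $\chx_\sigma\in\chS$ has exactly the same variables as $x_{\sigma^c}$.
\end{lemma}
\begin{proof}
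The fan $\Sigma$ is the normal fan of a lattice polyhedron with facet inequalities $\langle -,u_\rho\rangle+a_\rho\geq0$. The vertex $v$ corresponding to $\sigma$ lies on the facet of $\rho$ exactly when $\rho\in\sigma(1)$, so $\chx_\sigma=\prod_\rho x_\rho^{\langle v,u_\rho\rangle+a_\rho}$ has the right variables. These monomials all have the same degree, which is Cartier by \eqref{eq:cartier}.
\end{proof}

\begin{lemma}\label{lem:fibers}
If $I\subseteq\chS$ is a homogeneous ideal, then $V(I)-V(B)=q^{-1}(V_X(I))$.
\end{lemma}
\begin{proof}
We must show that $I$ and $(IS_\sigma)_0$ have the same zeros in $\Spec(S_\sigma)$. A zero of $I$ is clearly a zero of $(IS_\sigma)_0$. Conversely, let $f\in I$ be homogeneous. By \eqref{eq:cartier}, some power $f^k$ has the same degree as a unit $u\in S_\sigma$. Then $f^k/u$ lies in $(IS_\sigma)_0$ and has the same zeros as $f$.
\end{proof}

\begin{proof}[Proof of Theorem A]
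For a closed subset $Z\subseteq X$, set
\[
\bI(Z)=\{f\in\chB\mid f\text{ vanishes on }q^{-1}(Z)\}.
\]
This ideal of $\chS$ is radical because $B$ is, and homogeneous because $q^{-1}(Z)$ is $G$-stable. We check that $\bI$ is inverse to $V_X$.

Let $I\subseteq\chB$ be radical and homogeneous, and let $f\in\chB$. Since $f$ vanishes on $V(B)$, Lemma~\ref{lem:fibers} shows that $f\in\bI(V_X(I))$ if and only if $f$ vanishes on $V(I)$. By Hilbert's Nullstellensatz, this means that a power of $f$ lies in $IS\cap\chS$, which is $I$ by \eqref{eq:summand}. Hence $\bI(V_X(I))=I$.

Now let $Z\subseteq X$ be closed. Lemma~\ref{lem:fibers} and the surjectivity of $q$ give $Z\subseteq V_X(\bI(Z))$. Given $p\in U_\sigma-Z$, choose $h\in(S_\sigma)_0$ that vanishes on $Z\cap U_\sigma$ but not at $p$. For large $k$, the element $f=\chx_\sigma^kh$ is a polynomial of $\QQ$-Cartier degree divisible by $\chx_\sigma$, so it lies in $\chB$. It vanishes on $q^{-1}(Z)$, since at each point of that set either $\chx_\sigma=0$, or $h$ is defined and zero. Thus $h\in(\bI(Z)S_\sigma)_0$, and so $p\notin V_X(\bI(Z))$. Hence $V_X(\bI(Z))=Z$.
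\end{proof}

\begin{remark}
For any toric variety without torus factors, the proof shows that $V_X$ is injective, and that it is bijective if the monomials $\chx_\sigma$ exist. Their existence is Kajiwara's condition of having enough invariant effective Cartier divisors \cite{Kaj}, and it is also necessary. Indeed, suppose that $V_X(I)=\varnothing$ for some $I\subseteq\chB$. By Lemma~\ref{lem:fibers}, some monomial of $\chB$ is nonzero at the point with $x_\rho=0$ for $\rho\in\sigma(1)$ and $x_\rho=1$ otherwise. This monomial involves only variables of $x_{\sigma^c}$, and it is divisible by some $x_{\tau^c}$. Since $\sigma$ is maximal, $\tau=\sigma$.
\end{remark}

\section{The \texorpdfstring{$\QQ$}{Q}-Cartier stack via finite quotients}\label{sec:B}

In this section we prove Theorem B. A toric stack is the quotient stack of a toric variety by a subgroup of its torus. We use two standard facts.
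\begin{enumerate}
\item[(a)] If a finite group $\mu$ acts on an affine scheme $W$ of finite type over $\CC$, then $[W/\mu]$ is a DM stack. Its map to $\Spec(\cO(W)^\mu)$ is finite, and is a coarse moduli map over every open subset of the target \cite[Section 6.2 and Chapter 11]{Ols}.
\item[(b)] Let $K$ be a finitely generated abelian group. The $\Hom(K,\CC^*)$-torsors over a $\CC$-scheme $Y$ are the relative spectra of the graded algebras $\cL=\bigoplus_{d\in K}\cL_d$ in which $\cL_0=\cO_Y$, each $\cL_d$ is a line bundle, and the products $\cL_d\otimes\cL_e\to\cL_{d+e}$ are isomorphisms \cite[Expos\'e VIII, Proposition 4.1]{SGA}.
\end{enumerate}

The rings in the next lemma are called periodic in \cite[Section 2]{BS}. The proof is the usual slice argument for the charts of a weighted projective stack.

\begin{lemma}\label{lem:slice}
Let $R$ be a finitely generated $\CC$-algebra graded by a finitely generated abelian group $K$, and let $H=\Hom(K,\CC^*)$. Suppose that each element of $K$ has a positive multiple that is the degree of a homogeneous unit. Then $[\Spec(R)/H]$ is a DM stack. Its map to $\Spec(R_0)$ is finite, and is a coarse moduli map over every open subset.
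\end{lemma}
\begin{proof}
Choose homogeneous units whose degrees form a basis of a free subgroup $F\subseteq K$ of finite index, and put $\mu=\Hom(K/F,\CC^*)$. These units define an $H$-equivariant map
\[
u\colon\Spec(R)\to\Hom(F,\CC^*)=H/\mu.
\]
Let $W=u^{-1}(1)$. The action map $H\times W\to\Spec(R)$ is the pullback along $u$ of the $\mu$-torsor $H\to H/\mu$. Therefore
\[
[\Spec(R)/H]\cong[(H\times W)/(H\times\mu)]\cong[W/\mu].
\]
Taking global functions gives $R_0=\cO(W)^\mu$, and (a) applies.
\end{proof}

Let $\Lambda\subseteq\ZZ^{\Sigma(1)}$ be the lattice of invariant $\QQ$-Cartier divisors. Then $\chS=\CC[\Lambda\cap\NN^{\Sigma(1)}]$ and $\chB$ is a monomial ideal, so $\chY$ is a normal toric variety. Each monomial of $\chB$ has a power divisible by some $\chx_\sigma$, so $\chY$ is covered by the spectra of the rings
\[
\chS[\chx_\sigma^{-1}]=\bigoplus_{d\in\QCar(X)}(S_\sigma)_d.
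\]
Here $(S_\sigma)_d$ is the module of sections over $U_\sigma$ of the divisorial sheaf $\cO_X(d)$ \cite[Section 3]{Cox}. Thus $\chY$ is the relative spectrum of the $\cO_X$-algebra $\cS=\bigoplus_{d\in\QCar(X)}\cO_X(d)$.

Divisors cannot be pulled back along an arbitrary map, so we give two forms of the universal property. The first holds for every map, and uses the data from which the proof of \cite[Proposition 5.5]{BEF} starts. The second is phrased in terms of divisors alone.

\begin{defn}
A \textsf{Cartier pullback} along $g\colon Y\to X$ is a $\QCar(X)$-graded algebra $\cL$ as in (b), together with a map of graded $\cO_Y$-algebras $g^*\cS\to\cL$. That is, it pulls back each $\cO_X(d)$ and its sections to a line bundle, compatibly with products.
\end{defn}

\begin{prop}\label{prop:universal}
Let $g\colon Y\to X$ be a map of $\CC$-schemes.
\begin{enumerate}
\item Lifts of $g$ to $\XQ$ are equivalent to Cartier pullbacks along $g$.
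\item Suppose that $Y$ is a normal variety and that each $\QQ$-Cartier class contains a divisor $D$ whose support does not contain $g(Y)$. For every such $D$, put $g^*D=\frac1kg^*(kD)$, where $kD$ is Cartier. Then $g$ lifts if and only if every $g^*D$ is Cartier, and the lift is unique up to unique isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
A lift is a $\chG$-torsor over $Y$ with an equivariant $X$-morphism to $\Spec_X(\cS)$. By (b), this is (1).

For (2), let $\xi\in X$ be the image of the generic point of $Y$. The divisors in question are the $\dv(s)$, where $s$ is a homogeneous unit of the stalk $\cS_\xi$, viewed as a rational section of $\cO_X(\deg s)$. Such units exist in every degree. So the generic stalk $A=\cS_\xi\otimes_{\cO_{X,\xi}}\CC(Y)$ of $g^*\cS$ has one-dimensional graded pieces $A_{\deg s}=\CC(Y)\,s$.

Let $\cL$ be a Cartier pullback. The map from $A$ to the generic stalk of $\cL$ sends units to units, so it is an isomorphism. Hence
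\begin{equation}\label{eq:L}
\cL_{\deg s}=\cO_Y(E_s)\,s\subseteq A
\end{equation}
for Cartier divisors $E_s$ with $E_{st}=E_s+E_t$. If $\dv(s)$ is Cartier with local equation $\varphi$, then $s/\varphi$ is locally a unit of $\cS$. It therefore generates $\cL_{\deg s}$ locally, which says that $E_s=g^*\dv(s)$. Taking powers gives the same equality for all $s$. This proves necessity and uniqueness.

Conversely, if each $E_s=g^*\dv(s)$ is Cartier, define $\cL$ by \eqref{eq:L}. This does not depend on $s$, because units of equal degree differ by a unit of $\cO_{X,\xi}$, and it gives an algebra as in (b). A homogeneous section $t$ of $\cS$ over an open set $U\ni\xi$ either maps to zero in $A$ or is a unit of $\cS_\xi$. In the second case $\dv(t)$ is effective on $U$, so $E_t$ is effective on $g^{-1}(U)$, and $t$ is a section of $\cL$ there. Thus $g^*\cS$ maps into $\cL$.
\end{proof}

\begin{proof}[Proof of Theorem B]
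The group $\chG$ acts on $\chY$ by scaling monomials, and it acts faithfully since every $(S_\sigma)_d$ is nonzero. So $\XQ$ is a toric stack. By \eqref{eq:cartier}, Lemma~\ref{lem:slice} applies to each $\chS[\chx_\sigma^{-1}]$, which proves (1).

The universality in (2) is Proposition~\ref{prop:universal}. That proposition, applied to the atlas $\chY\to X$, also shows that $\QQ$-Cartier divisors become Cartier on $\XQ$.

For (3), if $X$ is simplicial, then $\chS=S$ \cite[Proposition 4.2.7]{CLS}, so $\chY$ is smooth. For the converse, write $\chS[\chx_\sigma^{-1}]=\CC[\Lambda\cap C]$, where $C\subseteq\Lambda_\RR$ is the cone of divisors that are effective on $U_\sigma$. Sending a divisor to its local equation on $U_\sigma$ is a linear surjection $\Lambda_\RR\to M_\RR$, and $C$ is the preimage of $\sigma^\vee$. Hence $C^\vee$ is linearly isomorphic to $\sigma$. If $\chY$ is smooth, then $C^\vee$ is a smooth cone, so $\sigma$ is simplicial.
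\end{proof}

\section{Stacky GKZ theory via graded subrings}\label{sec:C}

This section proves Theorem C. Number the variables of $S$ as $x_1,\dots,x_n$, and let $w_i\in\Cl(X)_\RR$ be their degrees. For $I\subseteq[n]=\{1,\dots,n\}$, let $C_I$ be the cone spanned by the $w_i$ with $i\in I$. The effective cone is $C_{[n]}$, and the moving cone is $\bigcap_iC_{[n]-\{i\}}$. For a monomial $m$, write $\supp(m)\subseteq[n]$ for the set of its variables.

We recall the description of the GKZ fan from \cite[Section 2]{BH}; see also \cite[Chapter 14]{CLS}. If the image of $\theta\in\Cl(X)$ lies in the relative interior of a GKZ cone $\Gamma$, then
\begin{equation}\label{eq:GKZ}
\Gamma=\bigcap_{I\,:\,\theta\in C_I}C_I.
\end{equation}
A \textsf{$\theta$-monomial} is a monomial whose degree is a positive multiple of $\theta$. The semistable locus is the set of points of $\CC^n$ where some $\theta$-monomial is nonzero, and it depends only on $\Gamma$. Its quotient is $X_\Gamma=\Proj\bigoplus_{k\geq0}S_{k\theta}$, which has a chart $\Spec(S[m^{-1}]_0)$ for each $\theta$-monomial $m$. For $\Gamma'\subseteq\Gamma$, the map $X_\Gamma\to X_{\Gamma'}$ is induced by the inclusion of semistable loci.

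\begin{defn}
Let $S_\Gamma\subseteq S$ be spanned by the monomials with degree in the linear span of $\Gamma$, and let $K_\Gamma\subseteq\Cl(X)$ be the group generated by their degrees. Set
\[
Y_\Gamma=\bigcup_{\theta\text{-monomials }m}\Spec(S_\Gamma[m^{-1}])
\qquad\text{and}\qquad
\cY_\Gamma=[Y_\Gamma/\Hom(K_\Gamma,\CC^*)].
\]
\end{defn}

By \eqref{eq:summand}, $Y_\Gamma$ is the image of the semistable locus in $\Spec(S_\Gamma)$, so it does not depend on $\theta$. It is a toric variety on which the group acts faithfully by scaling monomials, so $\cY_\Gamma$ is a toric stack. It is the stack that \cite{BEF} attach to $\Gamma$, in the presentation of their Theorem 7.5.

\begin{prop}\label{prop:functor}
Each $\cY_\Gamma$ is a DM stack with a finite coarse moduli map to $X_\Gamma$. The inclusions $S_{\Gamma'}\subseteq S_\Gamma$ for $\Gamma'\subseteq\Gamma$ make $\Gamma\mapsto\cY_\Gamma$ a functor that lifts $\Gamma\mapsto X_\Gamma$.
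\end{prop}
\begin{proof}
Let $m$ be a $\theta$-monomial. By \eqref{eq:GKZ}, $\Gamma\subseteq C_{\supp(m)}$. So each element of $K_\Gamma$ has a positive multiple that is the degree of a Laurent monomial in the variables of $m$. Such a monomial is a unit of $S_\Gamma[m^{-1}]$. Since $S_\Gamma[m^{-1}]_0=S[m^{-1}]_0$, Lemma~\ref{lem:slice} gives the first claim.

If $\theta'$ is in the relative interior of $\Gamma'\subseteq\Gamma$, then $\theta'\in C_{\supp(m)}$, so some $\theta'$-monomial $m'$ divides a power of $m$. Thus $S_{\Gamma'}[m'^{-1}]\subseteq S_\Gamma[m^{-1}]$, and the graded inclusion $S_{\Gamma'}\subseteq S_\Gamma$ induces an equivariant map $Y_\Gamma\to Y_{\Gamma'}$. In degree zero it gives $X_\Gamma\to X_{\Gamma'}$. These maps are functorial because they come from inclusions of subrings of $S$.
\end{proof}

\begin{prop}\label{prop:compare}
If $\Gamma$ meets the interior of the effective cone, then there is a finite map $\XGQ\to\cY_\Gamma$ over $X_\Gamma$. If $\Gamma$ meets the interior of the moving cone, then $\XGQ=\cY_\Gamma$.
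\end{prop}
\begin{proof}
Choose $\theta=\sum a_i\deg(x_i)$ in the relative interior of $\Gamma$ and in the interior of the effective cone. The map $v\mapsto(\langle v,u_i\rangle+a_i)_i$ identifies
\[
P=\{v\in M_\RR\mid\langle v,u_i\rangle+a_i\geq0\text{ for all }i\}
\]
with the set of expressions of $\theta$ as a nonnegative combination of the $w_i$. Some expression has all coefficients positive, so $P$ is full dimensional. After scaling $\theta$, it is a lattice polyhedron with toric variety $X_\Gamma$. Each vertex $v$ gives a $\theta$-monomial $m_v=\prod_ix_i^{\langle v,u_i\rangle+a_i}$.

Let $E\subseteq[n]$ index the inequalities that define facets of $P$. The $u_i$ are distinct and primitive, so $X_\Gamma$ has Cox ring $S'=\CC[x_i\mid i\in E]$. Define $\epsilon\colon S\to S'$ by setting the other variables equal to $1$. This map is graded with respect to $\ZZ^n/M\to\ZZ^E/M$, and it preserves the characters in $M$. It sends $m_v$ to the monomial $\chx_\sigma$ of Lemma~\ref{lem:vertex}, where $\sigma$ is the normal cone at $v$.

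As in the previous proof, each $d\in K_\Gamma$ has a positive multiple that is, for every $v$, the degree of a Laurent monomial in the variables of $m_v$. By \eqref{eq:cartier}, the image of $d$ is $\QQ$-Cartier on $X_\Gamma$. So $\epsilon$ maps $S_\Gamma$ into $\chS'$, and the induced maps $S_\Gamma[m_v^{-1}]\to\chS'[\chx_\sigma^{-1}]$ are the identity in degree zero. This gives $\XGQ\to\cY_\Gamma$ over $X_\Gamma$. It is finite because both stacks are finite over $X_\Gamma$.

Now take $\theta$ in the interior of the moving cone. For each $i$, it is a strictly positive combination of the $w_j$ with $j\neq i$, so $P$ has a point where only the $i$th inequality is tight. Hence $E=[n]$ and $S_\Gamma\subseteq\chS'$.

If $\theta\in C_I$, then the expressions of $\theta$ supported on $I$ form a nonempty face of $P$, so $I\supseteq\supp(m_v)$ for some vertex $v$. Therefore the charts of the $m_v$ cover $Y_\Gamma$, and \eqref{eq:GKZ} becomes $\Gamma=\bigcap_vC_{\supp(m_v)}$. Let $d\in\QCar(X_\Gamma)$. For each $v$, the class $d$ lies in the span of the $w_i$ with $i\in\supp(m_v)$ by \eqref{eq:cartier}, and $\theta$ is a strictly positive combination of the same vectors. So $\theta+td\in\Gamma$ for small $t>0$, and $d$ lies in the span of $\Gamma$. Thus $S_\Gamma=\chS'$. The two stacks now have the same charts, and in both cases the grading group is generated by the degrees of the monomials of this ring.
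\end{proof}

\begin{proof}[Proof of Theorem C]
Set $\cX_\Gamma=X_\Gamma$ if $\Gamma$ lies on the boundary of the effective cone, and $\cX_\Gamma=\cY_\Gamma$ otherwise. Let $\Gamma'\subseteq\Gamma$. If $\Gamma'$ lies on the boundary, use the composite $\cX_\Gamma\to X_\Gamma\to X_{\Gamma'}$. If it does not, then neither does $\Gamma$, and we use the map of Proposition~\ref{prop:functor}. By that proposition, this defines a functor with natural finite coarse moduli maps. The remaining claims are Proposition~\ref{prop:compare} off the boundary. On the boundary, they reduce to the finiteness of $\XGQ\to X_\Gamma$, which holds by Lemma~\ref{lem:slice}.
\end{proof}

The last example shows why boundary cones are treated separately.

\begin{example}\label{ex:boundary}
Let $X$ be the complete toric surface with rays $(2,1)$, $(-1,0)$, $(0,1)$, $(0,-1)$. Then $\Cl(X)=\ZZ^2$, and the variables have degrees $(1,0)$, $(2,0)$, $(0,1)$, $(1,1)$. For the boundary ray $\Gamma$ spanned by $(1,0)$, we get $S_\Gamma=\CC[x_1,x_2]$ with weights $1$ and $2$. So $\cY_\Gamma$ is the stack $\PP(1,2)$, while $\XGQ=X_\Gamma=\PP^1$. A map $\PP^1\to\PP(1,2)$ over $\PP^1$ would pull $\cO(1)$ back to a square root of $\cO_{\PP^1}(1)$, which does not exist.
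\end{example}

\end{document}
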